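\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[bookmarks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Liemax}{\operatorname{Lie}^{\max}}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\semi}{\mathrm{ss}}
\newcommand{\tH}{\widehat{H}}
\newcommand{\bg}{{\boldsymbol\gamma}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Exponential bounds]{Exponential bounds for \\ Lie powers and Lie modules}
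\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{17B01, 20C30 (primary), 20C20, 20G05 (secondary)}

\begin{abstract}
Let $V$ be a module of finite dimension $n \ge 2$ for a group over a field of prime characteristic $p$. We prove that, in every degree $r$, the Lie power $L^r(V)$ contains a direct summand of $V^{\otimes r}$ which accounts for all but an exponentially small proportion of its dimension. Likewise, all but an exponentially small proportion of the Lie module $\Lie(r)$ is projective. The constants are absolute. In particular, two conjectures of Bryant, Lim and Tan are true. For the natural module of a general linear group over an infinite field, and $p \mid r$, we show that the decay cannot be faster than exponential, and that for $n=2$ the least possible codimension is $2^{r/p+o(r)}$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

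Let $G$ be a group, $F$ a field of characteristic $p>0$, and $V$ a right $FG$-module of finite dimension $n$. The $r$th Lie power $L^r(V)$ is the $FG$-submodule of $V^{\otimes r}$ spanned by the left-normed Lie products $[v_1,\dotsc,v_r]$ with $v_i \in V$. By Witt's formula (see \cite{Re}),
\[
\dim L^r(V) = \frac1r \sum_{d \mid r} \mu(d) n^{r/d},
\]
where $\mu$ is the M\"obius function.

If $p \nmid r$ then $L^r(V)$ splits off from $V^{\otimes r}$, and in other degrees one may ask how much of it does so. The decomposition theorem of Bryant and Schocker \cite{BS} provides a direct summand $B^r(V)$ of $V^{\otimes r}$ inside $L^r(V)$. Bryant, Lim and Tan \cite[Theorem 1.1]{BLT} proved that, for $n \ge 2$, the ratio $\dim B^r(V)/\dim L^r(V)$ tends to $1$ as $r \to \infty$ through integers which are not powers of $p$. They conjectured that a result of this kind holds with no condition on $r$, although $B^r(V)$ itself is zero for $r = p, p^2, \dotsc$. Our first theorem proves the conjecture, with an error term which is exponentially small and independent of $p$ and $V$.

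\begin{thm}\label{T:power}
There are absolute constants $C>0$ and $0<c<1$ with the following property. If $\dim V \ge 2$ and $r \ge 1$, then $L^r(V)$ has a direct summand $U^r(V)$, functorial in $V$, which is a direct summand of $V^{\otimes r}$ and satisfies
\[
\frac{\dim U^r(V)}{\dim L^r(V)} \ge 1 - Cc^r.
\]
\end{thm}

The next theorem shows that an exponential error term is the best that can be had, and it determines the exponent when $n=2$. For $p=n=2$, Erdmann and Johnson \cite{EJ} had shown that the Lie powers of the natural module in even degrees $r>6$ are not tilting modules.

\begin{thm}\label{T:sharp}
Fix $p$ and $n = \dim V \ge 2$, and let $r \to \infty$ through multiples of $p$.
\begin{enumerate}
\item[(i)] Suppose that $F$ is infinite and $G = \GL(V)$. If $U$ is any direct summand of $L^r(V)$ which is isomorphic to a direct summand of $V^{\otimes r}$, then
\[
\dim L^r(V) - \dim U \ge (1-o(1))\, n^{r/p}/r.
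\]
\item[(ii)] If $n=2$ then, for any $F$ and $G$,
\[
\dim L^r(V) - \dim U^r(V) \le 2^{r/p} \exp\bigl(O(\log^3 r)\bigr).
\]
\end{enumerate}
\end{thm}

We turn to the Lie module. The symmetric group $\sym{r}$ acts on the left of $V^{\otimes r}$ by $\sigma(v_1 \otimes \dotsb \otimes v_r) = v_{1\sigma} \otimes \dotsb \otimes v_{r\sigma}$. Let $\omega_r \in F\sym{r}$ be the Dynkin--Specht--Wever element, which sends $v_1 \otimes \dotsb \otimes v_r$ to $[v_1,\dotsc,v_r]$. Then $L^r(V) = \omega_r V^{\otimes r}$, and the Lie module is the right ideal $\Lie(r) = \omega_r F\sym{r}$. Its restriction to $\sym{r-1}$ is a regular module (see \cite[\S3]{BDEM}), so it has dimension $(r-1)!$. We write $\Liemax(r)$ for a maximal projective submodule of $\Lie(r)$. This module enters into the natural coalgebra decompositions of tensor algebras, and so into the decompositions of loop suspensions, found by Selick and Wu \cite{SW}.

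For $r = pk$ with $p \nmid k$, the non-projective summands of $\Lie(r)$ were parametrised by Erdmann and Schocker \cite{ES}, and $\dim\Liemax(r)$ was bounded above by Erdmann and Tan \cite{ET1}. By \cite[Theorem 1.2]{BLT}, $\dim \Liemax(r)/\dim\Lie(r) \to 1$ if powers of $p$ are excluded, and it was again conjectured in \cite{BLT} that they need not be. The rate obtained there is polynomial: for $r=pk$ with $p \nmid k$, the projective submodule constructed in \cite{BLT} omits exactly the proportion $k^{1-p}$ of $\Lie(r)$. It has since been shown that the non-projective part of $\Lie(r)$ lies in the principal block \cite{ET2}, and the other block components \cite{BE} and the complexity \cite{CHN} have been determined. The projective-free parts of $\Lie(8)$ for $p=2$ and $\Lie(9)$ for $p=3$ were computed in \cite{BDEM}, where the conjecture is recalled. It follows from the first part of our third theorem.

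\begin{thm}\label{T:module}
\hfill
\begin{enumerate}
\item[(i)] There are absolute constants $C>0$ and $0<c<1$ such that, for all $r \ge 1$,
\[
\frac{\dim \Liemax(r)}{\dim \Lie(r)} \ge 1 - Cc^r.
\]
\item[(ii)] If $r = pk$, where $k$ is any positive integer, then
\[
\dim \Lie(r) - \dim\Liemax(r) \ge \frac{p^k}{2r} \sum_{\chi} \chi(1)^{p+1},
\]
where $\chi$ runs over the ordinary irreducible characters of $\sym{k}$.
\end{enumerate}
\end{thm}

For fixed $p$ the bound in (ii) is $(r!)^{(p+1)/(2p)+o(1)}$. Thus we do not determine the exact rate of decay for $\Lie(r)$, nor the best exponent for $L^r(V)$ when $n \ge 3$. An obstacle to improving (i) is described at the end of the paper.

The upper bounds are proved in two steps. In Section \ref{S:lattice} we reduce them to showing that the composition factors of $V^{\otimes r}$ and $F\sym{r}$ are, on average, nearly free over a semiregular elementary abelian subgroup of $\sym{r}$. Here we use the method of subgroup complexes, due to Brown, Quillen \cite{Q} and Webb \cite{W}, together with the fixed points of $p$-groups on the partition lattice, found by Arone, Dwyer and Lesh \cite{ADL} and Arone and Brantner \cite{AB}. Our contribution to this step is a quasi-polynomial bound on the loss incurred. In Section \ref{S:factors} we prove the statement about composition factors. Theorems \ref{T:power} and \ref{T:sharp} are then proved in Section \ref{S:powers}, and Theorem \ref{T:module} in Section \ref{S:modules}.

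Modules are finite-dimensional right modules, and an $F\sym{r}$-module is also regarded as a left module by $\sigma u = u\sigma^{-1}$. We write $[M:D]$ for the multiplicity of a simple module $D$ as a composition factor of $M$, and $M^{\semi}$ for the direct sum of the composition factors of $M$. Recall that the simple $F\sym{r}$-modules are self-dual, absolutely simple and defined over $\mathbb{F}_p$ \cite[Theorem 11.5]{J}. We always denote by $p^m$ the largest power of $p$ dividing $r$.

\section{Partition lattices}\label{S:lattice}

The aim of this section is Corollary \ref{C:reduction}, on which all our upper bounds depend.

Let $A$ be an elementary abelian $p$-group. An $FA$-module $M$ is the direct sum of a free module and a module $M'$ with no non-zero free summand. We put
\[
\pi_A(M) = \dim M', \qquad \delta_A(M) = \pi_A(M)/\dim M,
\]
the latter for $M \ne 0$. The element $\widehat{A} = \sum_{g \in A} g$ annihilates $M'$, and so $\pi_A(M) = \dim M - |A| \dim M\widehat{A}$.

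\begin{lem}\label{L:pi}
Suppose that $|A| = p^j$, and let $M$ and $N$ be $FA$-modules.
\begin{enumerate}
\item[(i)] The function $\pi_A$ is additive on direct sums and subadditive on short exact sequences.
\item[(ii)] We have $\pi_A(M \otimes N) \le \pi_A(M)\pi_A(N)$, and $\pi_B(M) \le \pi_A(M)$ for $B \le A$.
\item[(iii)] The Tate cohomology groups satisfy $\dim \tH^i(A,M) \le (|i|+1)^j \pi_A(M)$ for all $i \in \mathbb{Z}$, and $\pi_A(M) \le |A| \dim \tH^0(A,M)$.
\end{enumerate}
\end{lem}

\begin{proof}
The rank of $\widehat A$ on a module is at least the sum of its ranks on a submodule and the quotient. This gives (i). Part (ii) holds because a free module stays free under tensor products and restriction. For (iii) we may assume that $M = M'$. The term of degree $i$ in the minimal complete resolution of $F$ has rank at most $(|i|+1)^j$, which gives the first inequality. Also, $\tH^0(A,M)$ is the socle of $M$, and the second inequality follows by embedding $M$ in its injective hull.
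\end{proof}

Let $\mathcal{E}_r$ be the set of elementary abelian $p$-subgroups of $\sym{r}$ which are semiregular, that is, act freely on $\{1,\dotsc,r\}$. It includes the trivial subgroup. Two members of $\mathcal{E}_r$ of the same order are conjugate. We write $E_r$ for a member of order $p^m$, so that every member is conjugate to a subgroup of $E_r$.

For a finite lattice $\Lambda$, let $C(\Lambda)$ be the chain complex over $F$ which has as basis in degree $i$ the chains $\hat0 = x_0 < \dotsb < x_i = \hat1$, with differential the alternating sum of the deletions of $x_1,\dotsc,x_{i-1}$. If $|\Lambda|>1$, this is the augmented chain complex of the proper part of $\Lambda$ with degrees raised by $2$. For a chain complex $X$ we write $X[i]$ for $X$ with degrees raised by $i$. A complex is \emph{perfect} if it is isomorphic, in the derived category, to a bounded complex of projective modules.

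Let $\Pi_r$ be the lattice of set partitions of $\{1,\dotsc,r\}$, and $\Pi_r^A$ the sublattice fixed by a subgroup $A$ of $\sym{r}$. We need three known results.

\begin{thm}\label{T:known}
\hfill
\begin{enumerate}
\item[(i)] {\rm (See \cite{F}.)} The homology of $C(\Pi_r)$ is concentrated in degree $r-1$, where it is the module $H_r = \Lie(r)^* \otimes \sgn$.
\item[(ii)] {\rm (\cite[\S6]{AB}.)} Let $A \ne 1$ be a $p$-subgroup of $\sym{r}$. If $A \notin \mathcal{E}_r$ then $C(\Pi_r^A)$ is acyclic. If $A \in \mathcal{E}_r$, $|A| = p^j$ and $l = r/p^j$, then the normaliser of $A$ is $N = A^l \rtimes (\GL(A) \times \sym{l})$ and, in the derived category of $FN$,
\[
C(\Pi_r^A) \cong \Ind_{(A \rtimes \GL(A)) \times \sym{l}}^{N} \bigl(\St \boxtimes C(\Pi_l)\bigr)[j].
\]
Here $\St$ is the Steinberg module of $\GL(A)$, with $A$ acting trivially.
\item[(iii)] {\rm (\cite{Q,W}.)} For every finite group $H$, the augmented chain complex of the poset of non-trivial elementary abelian $p$-subgroups of $H$ is a perfect complex of $FH$-modules.
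\end{enumerate}
\end{thm}

Let $\mathcal{D}_r$ be the bounded derived category of $F\sym{r}$-modules. Its quotient by the perfect complexes is the stable module category \cite{Ri}, and we write $\sHom$ for morphisms in this quotient. By a \emph{homological functor} we mean an additive covariant functor $h$, from $\mathcal{D}_r$ to finite-dimensional vector spaces, which takes exact triangles to long exact sequences. For such a functor put
\[
\|h\| = \max\bigl\{ \dim h\bigl((\Ind_A^{\sym{r}} F)[i]\bigr) \bigm| A \in \mathcal{E}_r,\ 0 \le i \le 2r \bigr\}.
\]

\begin{lem}\label{L:functor}
For every homological functor $h$ on $\mathcal{D}_r$, we have
\[
\dim h(C(\Pi_r)) \le (2r+1)^{m(m+5)/2}\, \|h\|.
\]
\end{lem}

\begin{proof}
We use induction on $m$. The module $H_r$ is regular on restriction to $\sym{r-1}$, so it is cyclic. If $m=0$ it is also projective, hence a direct summand of $F\sym{r}$, and the result follows. Suppose that $m \ge 1$, and put $Q = (2r+1)^{(m-1)(m+4)/2}$.

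Consider the pairs $(\sigma,\tau)$ in which $\sigma = (1 = A_0 < \dotsb < A_s)$ is a chain of elementary abelian $p$-subgroups of $\sym{r}$, with $s \ge 0$, and $\tau$ is a basis element of $C(\Pi_r^{A_s})$. They form a basis of a complex $K$ of $F\sym{r}$-modules, where $(\sigma,\tau)$ has degree $s + \deg\tau$ and
\[
d(\sigma,\tau) = \sum_{a=1}^s (-1)^{a-1} (\sigma \setminus \{A_a\}, \tau) + (-1)^s (\sigma, d\tau).
\]
Since $p^s$ divides $r!$, we have $s<r$, and $K$ is concentrated in degrees $0,\dotsc,2r$. Filter $K$ by $\deg\tau$. Each section is a direct sum of shifts of complexes induced from those of Theorem \ref{T:known}(iii), with $H$ the stabiliser of a chain $\tau$. Hence $K$ is perfect. The pairs with $s=0$ span a subcomplex isomorphic to $C(\Pi_r)$, so there is an exact triangle
\begin{equation}\label{E:triangle}
J \to C(\Pi_r) \to K \to J[1],
\end{equation}
where $J = (K/C(\Pi_r))[-1]$. We estimate $h(J)$ and $h(K)$ in turn.

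The filtration by $s$ shows that $J$ has a filtration with one section
\[
J_\sigma = \Ind_{N_\sigma}^{\sym{r}} C(\Pi_r^{A_s})[s-1]
\]
for each conjugacy class of chains $\sigma$ with $s \ge 1$, where $N_\sigma$ is the stabiliser of $\sigma$. This section is acyclic unless $A_s \in \mathcal{E}_r$. In that case the class of $\sigma$ is determined by the orders of its terms, so there are fewer than $2^m \le r$ sections to consider.

Fix one of them, and write $A = A_s$, $|A| = p^j$ and $l = r/p^j$. Then $N_\sigma = A^l \rtimes (P \times \sym{l})$, where $P$ is a parabolic subgroup of $\GL(A)$. By Theorem \ref{T:known}(ii) and Mackey's formula, in which there is a single double coset,
\[
J_\sigma \cong \Ind_{(A \rtimes P) \times \sym{l}}^{\sym{r}} \bigl(\St \boxtimes C(\Pi_l)\bigr)[j+s-1].
\]
The group $P$ contains a Sylow $p$-subgroup of $\GL(A)$, on which $\St$ is regular. Thus $\St$ is cyclic and projective as an $FP$-module, and so it is a direct summand of $FP = \Ind_A^{A \rtimes P} F$. It follows that $J_\sigma$ is a direct summand of $\Psi(C(\Pi_l))$, where $\Psi : \mathcal{D}_l \to \mathcal{D}_r$ is given by
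\[
\Psi(X) = \Ind_{A \times \sym{l}}^{\sym{r}} (F \boxtimes X)[j+s-1].
\]
If $B \in \mathcal{E}_l$ then $A \times B \in \mathcal{E}_r$. Also $2l \le r$ and $0 \le j+s-1 \le 2j \le r$. Hence $\|h \circ \Psi\| \le \|h\|$, and the inductive hypothesis gives $\dim h(J_\sigma) \le Q\|h\|$. Therefore
\begin{equation}\label{E:J}
\dim h(J) \le rQ\|h\| \quad \text{for every homological functor $h$.}
\end{equation}

Now represent $K$ by a bounded complex of projective modules which is minimal, in the sense that each differential has image in the radical. As $F\sym{r}$ is self-injective, a minimal complex has non-zero homology at its first and last non-zero terms. So this complex is also concentrated in degrees $0,\dotsc,2r$. For a simple module $D$, the multiplicity of its projective cover $P(D)$ in degree $i$ is $\dim\Hom_{\mathcal{D}_r}(K,D[i])$. By \eqref{E:triangle}, this is at most
\begin{equation}\label{E:two}
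\dim\Hom_{\mathcal{D}_r}(J,D[i-1]) + \dim\Ext^{i-r+1}_{F\sym{r}}(H_r,D).
\end{equation}
We claim that, for $0 \le i \le 2r$, each term is at most $rQ(2r+1)^m \dim D$. For $A \in \mathcal{E}_r$ and $|a| \le 2r$, both $H^a(A,D)$ and $\tH^a(A,D)$ have dimension at most $(2r+1)^m \dim D$. The claim for the first term thus follows from \eqref{E:J}, applied to the functor $\Hom_{\mathcal{D}_r}(-,D[i-1])^*$. The second term is zero if $i<r-1$, and is at most $\dim D$ if $i=r-1$, because $H_r$ is cyclic. If $i \ge r$ then, since $K$ is perfect,
\[
\Ext^{i-r+1}_{F\sym{r}}(H_r,D) \cong \sHom(C(\Pi_r),D[i]) \cong \sHom(J,D[i]),
\]
and we apply \eqref{E:J} to $\sHom(-,D[i])^*$. This proves the claim.

The multiplicity of $P(D)$ in $F\sym{r}$ is $\dim D$. By the bound on \eqref{E:two}, each term of the minimal complex is therefore a direct summand of a free module of rank $2rQ(2r+1)^m$. Since the trivial group belongs to $\mathcal{E}_r$, we obtain $\dim h(K) \le 2rQ(2r+1)^{m+1}\|h\|$. Together with \eqref{E:triangle} and \eqref{E:J}, this gives
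\[
\dim h(C(\Pi_r)) \le (2r+1)^{m+2} Q \|h\| = (2r+1)^{m(m+5)/2}\|h\|. \qedhere
\]
\end{proof}

Being injective, $\Liemax(r)$ is a direct summand of $F\sym{r}$. We fix an idempotent $\varepsilon_r$ such that $\Liemax(r) = \varepsilon_r F\sym{r}$. Then $\varepsilon_r M \subseteq \omega_r M$ for every $F\sym{r}$-module $M$. Put
\[
q(r) = (2r+1)^{m(m+7)/2}.
\]
Since $m \le \log_2 r$, we have $q(r) \le \exp(O(\log^3 r))$, uniformly in $p$.

\begin{cor}\label{C:reduction}
For every $F\sym{r}$-module $M$, we have
\[
\dim \omega_r M - \dim \varepsilon_r M \le q(r)\, \pi_{E_r}(M^{\semi}).
\]
\end{cor}

\begin{proof}
Write $\Lie(r) = \Liemax(r) \oplus Y$, so that $\omega_r M = \varepsilon_r M + YM$. The space $YM$ is a quotient of $P(Y) \otimes_{F\sym{r}} M$, where $P(Y)$ is the projective cover of $Y$. As simple modules are self-dual, $P(D) \otimes_{F\sym{r}} M$ has dimension $[M:D]$. Hence
\[
\dim YM \le \sum_D [M:D] \dim \Hom_{F\sym{r}}(Y,D).
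\]
If a non-zero map $Y \to D$ factored through a projective module, it would lift to a surjection $Y \to P(D)$. This is impossible, as $Y$ has no non-zero projective summand. So the sum above is $\dim\sHom(\Lie(r),M^{\semi})$. By Theorem \ref{T:known}(i), this equals $\dim h(C(\Pi_r))$, where
\[
h(X) = \sHom\bigl(F, (X \otimes \sgn \otimes M^{\semi})[1-r]\bigr).
\]
For $A \in \mathcal{E}_r$ we have $h((\Ind_A^{\sym{r}}F)[i]) \cong \tH^{i+1-r}(A,M^{\semi})$. Thus Lemma \ref{L:pi} gives $\|h\| \le (2r+1)^m \pi_{E_r}(M^{\semi})$, and we apply Lemma \ref{L:functor}.
\end{proof}

\section{Composition factors}\label{S:factors}

In this section $(M_r)$ is one of two sequences of $F\sym{r}$-modules: either $M_r = V^{\otimes r}$ for all $r$, where $n = \dim V \ge 2$, or $M_r = F\sym{r}$ for all $r$. In both cases $M_r$ is a permutation module, and the restriction of $M_{a+b}$ to $\sym{a} \times \sym{b}$ is a direct sum of copies of $M_a \boxtimes M_b$. Put $X_r = M_r^{\semi}$. Counting orbits shows that $M_r$ is nearly free over $E_r$. We must show that the same is true of $X_r$.

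\begin{thm}\label{T:free}
There are absolute constants $C_0>0$ and $0<c_0<1$ such that $\delta_{E_r}(X_r) \le C_0c_0^r$ for all $r \ge 1$.
\end{thm}

Let $b>1$ be a power of $p$ and let $B = E_b$. Take one simple $F\sym{b}$-module $D$ from each isomorphism class, and choose a decomposition of each $D$ as a direct sum of non-zero $FB$-submodules. List all the summands so obtained as $Z_\gamma$ ($\gamma \in \Gamma$). If $Z_\gamma$ comes from $D$, give it the weight
\[
w_\gamma = \frac{[M_b:D] \dim Z_\gamma}{\dim M_b}.
\]
The weights have sum $1$. Let $\eta$ be the largest of them.

\begin{lem}\label{L:blocks}
Suppose that $r \ge b$, and let $t = \lfloor r/b \rfloor$. Then
\[
\delta_{E_r}(X_r) \le \delta_B(X_b^{\otimes t}) + r\,\eta^{t(1-1/p)}.
\]
\end{lem}

\begin{proof}
Write $E = E_r$. If $E \le H \le \sym{r}$ then, by Lemma \ref{L:pi}(i),
\begin{equation}\label{E:restrict}
\delta_E(X_r) \le \delta_E\bigl((M_r|_H)^{\semi}\bigr).
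\end{equation}

Suppose first that $b \nmid r$. Then $|E|$ divides both $b$ and $r-bt$. We may therefore assume that $E$ lies in $H = \sym{b}^t \times \sym{r-bt}$ and projects to each factor $\sym{b}$ by the same embedding $E \to B$. The module $(M_r|_H)^{\semi}$ is a direct sum of copies of $X_b^{\boxtimes t} \boxtimes X_{r-bt}$, where $X_0 = F$. Hence $\delta_E(X_r) \le \delta_B(X_b^{\otimes t})$, by \eqref{E:restrict} and Lemma \ref{L:pi}(ii).

Now suppose that $r = bt$. We may take $E = B \times E_t$ inside $H = \sym{b} \wr E_t$, with $B$ embedded diagonally in the base group $\sym{b}^t$. For each $E_t$-orbit $\mathcal{O}$ of $t$-tuples of simple $F\sym{b}$-modules, let
\[
D_{\mathcal{O}} = \bigoplus_{(D_1,\dotsc,D_t) \in \mathcal{O}} D_1 \boxtimes \dotsb \boxtimes D_t,
\]
with $E_t$ acting by permutation of the tensor factors. Since $E_t$ is a $p$-group, Clifford theory shows that these are precisely the simple $FH$-modules. By restriction to the base group, the multiplicity of $D_{\mathcal{O}}$ in $M_r|_H$ is
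\[
\frac{\dim M_r}{(\dim M_b)^t} \prod_{i=1}^t [M_b:D_i], \quad \text{where } (D_1,\dotsc,D_t) \in \mathcal{O}.
\]

For $\bg = (\gamma_1,\dotsc,\gamma_t) \in \Gamma^t$, put
\[
w_\bg = w_{\gamma_1} \dotsm w_{\gamma_t}, \qquad Z_\bg = Z_{\gamma_1} \otimes \dotsb \otimes Z_{\gamma_t}, \qquad W_\bg = \sum_{g \in E_t} Z_\bg\, g.
\]
As an $FE$-module, $\bigoplus_{\mathcal{O}} D_{\mathcal{O}}$ is the direct sum of the modules $W_\bg$, one for each $E_t$-orbit on $\Gamma^t$, and each $W_\bg$ lies in a single $D_{\mathcal{O}}$. Hence \eqref{E:restrict} gives
\[
\delta_E(X_r) \le \sum_{\bg \in \Gamma^t} w_\bg\, \delta_E(W_\bg).
\]
If $\bg$ has trivial stabiliser in $E_t$ then $W_\bg \cong \Ind_B^E Z_\bg$, and so $\delta_E(W_\bg) \le \delta_B(Z_\bg)$. These tuples contribute at most $\sum_\bg w_\bg \delta_B(Z_\bg) = \delta_B(X_b^{\otimes t})$. A non-identity element of $E_t$ consists of $t/p$ cycles of length $p$, so the tuples which it fixes have total weight $(\sum_\gamma w_\gamma^p)^{t/p} \le \eta^{t(1-1/p)}$. There are fewer than $r$ such elements, and the result follows.
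\end{proof}

The following lemma is a special case of a theorem of Bryant and Kov\'acs \cite{BK}. We include the short proof.

\begin{lem}\label{L:BK}
A tensor product of $b-1$ faithful $FB$-modules has a non-zero free direct summand.
\end{lem}

\begin{proof}
Index the factors by the non-identity elements $g$ of $B$. On the factor indexed by $g$, the element $g$ is unipotent and non-trivial, hence not a scalar. So there are a vector $v_g$ and a linear form $f_g$ with $f_g(v_g) = 1$ and $f_g(v_g g) = 0$. If $v = \bigotimes v_g$ and $f = \bigotimes f_g$ then $f(v\widehat{B}) = 1$. Thus $\widehat{B}$ does not annihilate the tensor product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:free}]
We first find constants which depend only on $p$. Take $b = p^3$, leave each simple module undecomposed, and put $\theta = 1/(2 \cdot b!)$. At least half of the elements of the permutation basis of $M_b$ lie in orbits on which $\sym{b}$ acts faithfully: for $V^{\otimes b}$, these elements are the non-constant words. So there are at least $\theta \dim M_b$ faithful orbits. The permutation module on such an orbit has a trivial composition factor. It also has a faithful composition factor, since otherwise the alternating group would act trivially on all the composition factors and would be a $p$-group.

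Thus $X_b$ has at least $\theta\dim M_b$ trivial summands and at least $\theta\dim M_b$ faithful simple summands. It follows that $\eta \le 1-\theta$ and, by Lemma \ref{L:BK}, that $\delta_B(X_b^{\otimes(b-1)}) \le 1-\theta^{b-1}$. For $r \ge b$, Lemmas \ref{L:pi}(ii) and \ref{L:blocks} now give
\[
\delta_{E_r}(X_r) \le (1-\theta^{b-1})^{\lfloor t/(b-1) \rfloor} + r(1-\theta)^{t/2}, \quad \text{where } t = \lfloor r/b \rfloor.
\]
This proves the theorem with constants depending only on $p$.

It remains to give a single bound for all $p \ge 47$. If $p \nmid r$ then $\delta_{E_r}(X_r) = 0$, so assume that $p \mid r$. Take $b=p$, and take the $Z_\gamma$ to be indecomposable, so that $\dim Z_\gamma \le p$. Let $a_\chi$ be the multiplicity of the ordinary irreducible character $\chi$ in the permutation character of $M_p$. Then $\sum_\chi a_\chi^2$ is the number of orbits on pairs of basis elements, which is $\binom{n^2+p-1}{p}$ for $V^{\otimes p}$ and $p!$ for $F\sym{p}$. In both cases,
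\[
\frac{a_\chi^2}{(\dim M_p)^2} \le \frac{1}{p!} \prod_{i=0}^{p-1} \Bigl(1+\frac{i}{4}\Bigr) = \binom{p+3}{3} 4^{-p} \le p^4 4^{-p}.
\]

We use some standard facts about blocks with cyclic defect group (see \cite{Al,J}). The Brauer tree of the principal block of $F\sym{p}$ is a line with $p-1$ edges and no exceptional vertex, and the other blocks have defect zero. Hence each $[M_p:D]$ is a sum of at most two of the $a_\chi$, and only $p-1$ simple modules are not projective. By the Green correspondence, each of these restricts to the normaliser of $B$ as the direct sum of a projective module and an indecomposable module, and the latter has dimension at most $p$. Therefore
\[
\eta \le 2p^3 2^{-p} \quad\text{and}\quad \delta_B(X_p) \le 2p^4 2^{-p}.
\]
For $p \ge 47$, both are at most $2^{-p/2}$. Lemma \ref{L:blocks}, with $t = r/p$, then gives $\delta_{E_r}(X_r) \le (r+1)2^{-r/4}$.
\end{proof}

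\section{Modular Lie powers}\label{S:powers}

We come to Theorems \ref{T:power} and \ref{T:sharp}. For all integers $n \ge 2$ and $r \ge 1$,
\begin{equation}\label{E:divisors}
\sum_{d \mid r,\ d>1} n^{r/d} \le n^r/2.
\end{equation}
This is clear for $r \le 3$, and for $r \ge 4$ the sum is less than $2n^{r/2} \le n^r/2$. In particular, $\dim L^r(V) \ge n^r/(2r)$.

\begin{proof}[Proof of Theorem \ref{T:power}]
Define $U^r(V) = \varepsilon_r V^{\otimes r}$. The idempotent $\varepsilon_r$ commutes with the action of $G$, so $U^r(V)$ is a direct summand of $V^{\otimes r}$. It is contained in $\omega_r V^{\otimes r} = L^r(V)$, and is therefore a direct summand of $L^r(V)$ too. By Corollary \ref{C:reduction} and Theorem \ref{T:free},
\[
1 - \frac{\dim U^r(V)}{\dim L^r(V)} \le 2r\,q(r)\,C_0c_0^r.
\]
Since $q(r) \le \exp(O(\log^3 r))$ uniformly in $p$, we may take any $c$ with $c_0<c<1$.
\end{proof}

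For the lower bound we use divided powers in the shuffle algebra. Let $r = pk$, where $k$ is any positive integer. For a linear form $\phi$ on $V^{\otimes k}$, define a linear form $\phi^{(p)}$ on $V^{\otimes r}$ by
\[
\phi^{(p)}(v_1 \otimes \dotsb \otimes v_r) = \sum_{\{I_1,\dotsc,I_p\}} \phi(v_{I_1}) \dotsm \phi(v_{I_p}).
\]
The sum is over the unordered partitions of $\{1,\dotsc,r\}$ into $p$ sets of size $k$, and $v_I$ is the tensor product of the $v_i$ with $i \in I$, in increasing order of $i$.

\begin{lem}\label{L:divided}
The form $\phi^{(p)}$ vanishes on $L^r(V)$, and $\phi^{(p)}(u^{\otimes p}) = \phi(u)^p$ for all $u \in L^k(V)$.
\end{lem}

\begin{proof}
Write Lie elements as linear combinations of Lie products of basis vectors. Both assertions are then polynomial identities over $\mathbb{Z}$ in the coefficients and the coordinates of $\phi$, so we may check them in characteristic zero. Let $\Delta$ be the algebra homomorphism from the tensor algebra $T(V)$ to $T(V)^{\otimes p}$ which sends $v \in V$ to $\sum_{i=1}^p 1 \otimes \dotsb \otimes v \otimes \dotsb \otimes 1$. The same formula holds for every Lie element $v$. The form $p!\,\phi^{(p)}$ is obtained by applying $\phi^{\otimes p}$ to the component of $\Delta$ of degree $(k,\dotsc,k)$. This component is zero on $L^r(V)$, and on the $p$th power of $u$ it is $p!\,u \otimes \dotsb \otimes u$.
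\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}(i)]
Let $x_1,\dotsc,x_n$ be a basis of $V$. Grade $T(V)$ by giving $x_1$ weight $1$, $x_2$ weight $-1$ and the other $x_i$ weight $0$. Let $\partial$ be the derivation of $T(V)$ with $\partial x_2 = x_1$ and $\partial x_i = 0$ for $i \ne 2$. It raises weights by $2$, and $\partial^p = 0$. Since $F$ is infinite, all $FG$-submodules of $V^{\otimes r}$ are graded and $\partial$-invariant, and homomorphisms between them respect the grading and $\partial$. For such a submodule $M$, consider the graded space
\[
\mathcal{H}(M) = \{v \in M \mid \partial^{p-1}v = 0\}/\partial M.
\]

For $0 \le a \le p$, let $J_a$ be the graded Jordan block for $\partial$ of dimension $a$ with weights $1-a, 3-a, \dotsc, a-1$. Then $V$ is a direct sum of $J_2$ and copies of $J_1$, and $J_a \otimes J_2 \cong J_{a-1} \oplus J_{a+1}$ for $1 \le a<p$. Also, the tensor product of a free $F[\partial]/(\partial^p)$-module with $V$ is free. By induction, $V^{\otimes r}$ is the direct sum of a free module and blocks $J_a$ with $a<p$. Hence
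\begin{equation}\label{E:weights}
\text{all weights of $\mathcal{H}(V^{\otimes r})$ lie in the interval $[2-p,0]$.}
\end{equation}
The same is then true of $\mathcal{H}(U)$.

Let $k = r/p$ and $W = U^k(V)$. Fix an integer $w \notin \{0,-1\}$, and choose $u_1,\dotsc,u_d \in W$ of weight $w$ whose images form a basis of the weight space $(W/\partial W)_w$. As $W$ is a direct summand of $V^{\otimes k}$, there are linear forms $\phi_i$ on $V^{\otimes k}$ with $\phi_i \circ \partial = 0$ and $\phi_i(u_j) = \delta_{ij}$. By the Leibniz rule, $\phi_i^{(p)} \circ \partial = 0$. The elements
\[
z_i = \partial(u_i^{\otimes p}) = (\operatorname{ad} u_i)^{p-1}(\partial u_i)
\]
lie in $L^r(V)$, have weight $pw+2$, and are annihilated by $\partial^{p-1}$.

We claim that they are linearly independent in $\mathcal{H}(L^r(V))$. Suppose that $\sum \lambda_i z_i = \partial y$, where $y \in L^r(V)$ has weight $pw$. Then $v = \sum \lambda_i u_i^{\otimes p} - y$ is annihilated by $\partial$, and its weight $pw$ is not in $[2-p,0]$. So $v \in \partial V^{\otimes r}$, by \eqref{E:weights}. Lemma \ref{L:divided} now gives $\lambda_i = \phi_i^{(p)}(v) = 0$, as claimed.

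The weight $pw+2$ is also outside $[2-p,0]$, so it does not occur in $\mathcal{H}(U)$. Summing over $w$, and using $\dim W/\partial W \ge (\dim W)/p$, we obtain
\[
\dim L^r(V) - \dim U \ge \frac{\dim W}{p} - \dim L^k(V)_0 - \dim L^k(V)_{-1}.
\]
By Theorem \ref{T:power}, $\dim W = (1-o(1))n^k/k$. The dimension of $L^k(V)_w$ is the number of primitive necklaces of length $k$ and weight $w$ (see \cite{Re}). It is therefore at most $\dim (V^{\otimes k})_w/k$, which is $o(n^k/k)$ by the central limit theorem. The result follows.
\end{proof}

For the rest of this section let $n=2$. By Corollary \ref{C:reduction}, it suffices for Theorem \ref{T:sharp}(ii) to bound $\pi_{E_r}((V^{\otimes r})^{\semi})$. This number depends only on $p$ and $r$. So we may assume that $F$ is algebraically closed and that $V$ is the natural module for the algebraic group $\SL_2$.

For $a \ge 0$ let $S(a)$, $\nabla(a)$ and $T(a)$ be the simple module, the dual Weyl module and the indecomposable tilting module of highest weight $a$. They coincide for $a<p$, and $\dim\nabla(a) = a+1$. Write $M^{\Fr}$ for the Frobenius twist of $M$. We use the following standard facts (see \cite{D}, \cite{Ja} and \cite[\S2]{EJ}). Tensor products of tilting modules are tilting, and $\nabla(p-1) \otimes T^{\Fr}$ is tilting whenever $T$ is. For $a \ge 1$ and $0 \le i \le p-2$, we have $\nabla(pa-1) \cong \nabla(p-1) \otimes \nabla(a-1)^{\Fr}$, and there is an exact sequence
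\begin{equation}\label{E:nabla}
0 \to \nabla(i) \otimes \nabla(a)^{\Fr} \to \nabla(pa+i) \to \nabla(p-2-i) \otimes \nabla(a-1)^{\Fr} \to 0.
\end{equation}

Every object $Y$ of the bounded derived category of rational $\SL_2$-modules is represented by a \emph{minimal} bounded complex of tilting modules, that is, one in which no component of a differential between indecomposable summands is an isomorphism. Any other bounded complex of tilting modules representing $Y$ is the direct sum of this one and a contractible complex (see \cite{Gr}). Let $s^i(Y)$ be the dimension of the term of the minimal complex in cohomological degree $i$, and let $s(Y) = \sum_i s^i(Y)$. These functions are additive on direct sums and, by the mapping cone construction, subadditive on exact triangles. Also $s(Y \otimes T) \le s(Y)\dim T$ if $T$ is tilting.

\begin{lem}\label{L:tilting}
Let $M$ be a rational $\SL_2$-module whose weights are at most $N$. Then the minimal complex of $M$ lies in degrees $-N,\dotsc,N$, its terms have weights at most $N$, and
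\[
s(M) \le \exp\bigl(O(\log^3 (N+2))\bigr) \dim M.
\]
\end{lem}

\begin{proof}
All three assertions pass to extensions, so we need only treat simple modules. The module $S(a)$ is a section of $T(a)$, and the submodule below it and the quotient above it have weights less than $a$. The first two assertions follow by induction on $a$.

Put $\alpha(N) = \max_{a \le N} s(\nabla(a))$ and $\beta(N) = \max_{a \le N} s(S(a))$. By the facts above,
\[
s(\nabla(pa-1)) \le p\, s(\nabla(a-1)) \quad \text{for } a \ge 1.
\]
For $0 \le i \le p-2$, the module $\nabla(pa-1) \otimes \nabla(i+1)$ has a filtration with sections $\nabla(pa-1+e)$, where $e = -i-1, -i+1, \dotsc, i+1$. Only the two extreme values satisfy $e \equiv \pm(i+1) \pmod{2p}$. By the linkage principle, the module has a direct summand which is an extension with sections $\nabla(pa-2-i)$ and $\nabla(pa+i)$. Hence
\[
s(\nabla(pa+i)) \le s(\nabla(pa-2-i)) + p^2 s(\nabla(a-1)).
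\]
By iteration, $\alpha(N) \le (N+1)p^2 \alpha(\lfloor N/p \rfloor)$, and so $\log\alpha(N) = O(\log^2(N+2))$.

Repeated use of \eqref{E:nabla}, starting with $i=0$, gives $s(\nabla(a)^{\Fr}) \le (a+1)\alpha(pa)$. A tilting module $T$ with weights at most $a$ is filtered by dual Weyl modules, so $s(T^{\Fr}) \le \alpha(pa)\dim T$. Applying this to the terms of the minimal complex of $S(a)$, we get $s(S(a)^{\Fr}) \le \alpha(pa)\, s(S(a))$. Steinberg's tensor product theorem now gives $\beta(N) \le p\,\alpha(N)\beta(\lfloor N/p \rfloor)$. Thus $\log\beta(N) = O(\log^3(N+2))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}(ii)]
Write $E = E_r$ and $X_r = (V^{\otimes r})^{\semi}$. For a tilting module $T$, let $\Phi_a(T)$ be the quotient of $\Hom_{\SL_2}(T(a),T)$ by the subspace of maps which are not split injections. Then $\Phi_a$ is an additive functor which annihilates the differentials of minimal complexes, and $\dim\Phi_a(T)$ is the multiplicity of $T(a)$ as a summand of $T$.

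The non-zero spaces $\Phi_a(V^{\otimes r})$ are the simple modules for $\operatorname{End}_{\SL_2}(V^{\otimes r})$, and their composition multiplicities in $V^{\otimes r}$ are the numbers $\dim T(a)$. This endomorphism algebra is a quotient of $F\sym{r}$, by Schur--Weyl duality \cite{DP}. Hence
\[
X_r \cong \bigoplus_a \Phi_a(V^{\otimes r})^{\oplus \dim T(a)}.
\]

Let $P_\bullet$ be a complete free resolution of $F$ over $FE$, with terms of finite rank. Let $Y$ be the complex formed by the terms of $\Hom_{FE}(P_\bullet,V^{\otimes r})$ in degrees $-r-1,\dotsc,r+1$. Its terms are direct sums of copies of the tilting module $V^{\otimes r}$, and its differentials are given by matrices over $FE$. Therefore
\[
s^0(Y) = \sum_a \dim T(a) \cdot \dim H^0(\Phi_a(Y)) = \dim \tH^0(E,X_r).
\]
On the other hand, $s^0(Y) \le \sum_i s^{-i}(H^i(Y))$ by subadditivity. The terms with $i = \pm(r+1)$ are zero, by Lemma \ref{L:tilting}, and $H^i(Y) = \tH^i(E,V^{\otimes r})$ for $|i| \le r$. So Lemmas \ref{L:pi}(iii) and \ref{L:tilting} give
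\[
\pi_E(X_r) \le r \sum_{|i| \le r} s\bigl(\tH^i(E,V^{\otimes r})\bigr) \le \exp\bigl(O(\log^3 r)\bigr)\, \pi_E(V^{\otimes r}).
\]
Each non-identity element of $E$ fixes $2^{r/p}$ words of length $r$, so $\pi_E(V^{\otimes r}) \le r2^{r/p}$. Corollary \ref{C:reduction} completes the proof.
\end{proof}

\section{Lie modules}\label{S:modules}

It remains to prove Theorem \ref{T:module}. The first part follows at once from Sections \ref{S:lattice} and \ref{S:factors}, and the second is a calculation with ordinary characters.

\begin{proof}[Proof of Theorem \ref{T:module}]
(i) By Corollary \ref{C:reduction} and Theorem \ref{T:free}, applied to the regular module,
\[
\dim\Lie(r) - \dim\Liemax(r) \le q(r)\,C_0c_0^r\, r!.
\]
We divide by $(r-1)!$ and take any $c$ with $c_0<c<1$.

(ii) The dimension of $\Liemax(r)$ is unchanged by extension of the field \cite[Lemma 3.1]{BLT}, so we may take $F = \mathbb{F}_p$. Then $\Lie(r)$ is the reduction of the Lie module over the $p$-adic integers. The character of this lattice takes the value $\mu(d)d^{r/d}(r/d)!/r$ on elements of cycle type $(d^{r/d})$, and vanishes elsewhere \cite[Chapter 8]{Re}. The projective summand $\Liemax(r)$ lifts to a projective summand of the lattice. Let $\psi$ be the character of a complement. Then $\psi(1) = \dim\Lie(r) - \dim\Liemax(r)$, and $\psi$ takes the values just described on all elements of order divisible by $p$.

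Consider the subgroup $\sym{k} \wr \langle z \rangle$ of $\sym{r}$, where $z$ has order $p$. The element $(g_1,\dotsc,g_p)z$ has as cycle lengths those of $g = g_1 \dotsm g_p$ multiplied by $p$. For an irreducible character $\chi$ of $\sym{k}$, the character $\chi^{\boxtimes p}$ of the base group has an extension whose value on this element is $\chi(g)$. Using this extension, let $z$ act on the multiplicity space of $\chi^{\boxtimes p}$ in a module affording $\psi$. Its trace is
\[
\frac{1}{(k!)^p} \sum_{g_1,\dotsc,g_p} \psi\bigl((g_1,\dotsc,g_p)z\bigr)\chi(g_1 \dotsm g_p) = \frac1r \sum_{d \mid k} \mu(pd)\, p^{k/d} \chi(y_d),
\]
where $y_d \in \sym{k}$ has cycle type $(d^{k/d})$. By \eqref{E:divisors}, the trace has absolute value at least $p^k\chi(1)/(2r)$. This is therefore a lower bound for the multiplicity of $\chi^{\boxtimes p}$ in the restriction of $\psi$. We multiply by $\chi(1)^p$ and sum over $\chi$.
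\end{proof}

We end with the obstacle mentioned in Section \ref{S:intro}. Let $r = p^m$ with $m \ge 2$, and let $P$ be the projective cover of the trivial $F\sym{r-1}$-module. Then
\begin{equation}\label{E:obstacle}
\dim\Lie(r) - \dim\Liemax(r) \ge \dim P.
\end{equation}
To see this, we may take $F$ infinite. The module $P$ occurs exactly once as a summand of the restriction of $\Lie(r)$ to $\sym{r-1}$. Its multiplicity in the restriction of $P(D)$ is $[\Ind_{\sym{r-1}}^{\sym{r}}F : D]$, which is $2$ for $D = F$, is $1$ for $D = D^{(r-1,1)}$, and is $0$ otherwise. So $P$ can occur in the restriction of $\Liemax(r)$ only if $P(D^{(r-1,1)})$ is a summand of $\Lie(r)$. In that case the indecomposable tilting module for $\GL_2(F)$ of highest weight $(r-1,1)$ would be a summand of $L^r(F^2)$, contrary to \cite[Theorem B]{EJ}. This proves \eqref{E:obstacle}.

Consequently, an error term in Theorem \ref{T:module}(i) which decays faster than every exponential would give the same decay for $\dim P/(r-1)!$. We do not know whether the projective cover of the trivial module is as small as this.

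\end{document}
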